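\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Ln}{\mathcal{L}^{n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\Per}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dive}{div}

\title[Damage from microfractures in arbitrary brittle sets]
{Damage from microfractures in arbitrary brittle sets\\ and the optimal elastic threshold}
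\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\noindent{\bf Abstract.} We homogenize an elastic material in anti-plane shear which can break, with small toughness, on an arbitrary periodic Borel set. The three limit models known for regular and well separated inclusions occur if and only if the least stiffness $\lambda$ of the fully damaged material is positive. In the critical regime there is no damage at strains with
$|\xi|^2\le c\,\lambda^{\frac{2n-3}{n-1}}(1-\lambda)^{-\frac1n}$. This bound is optimal, up to a dimensional constant, for all $n\ge2$ and $0<\lambda<1$. We also find the small-strain limit of the critical density for every brittle set, and we characterize the sets whose supercritical limit is always undamaged.
\end{minipage}
\end{center}

\bigskip

\section{Introduction}

This paper concerns the effective behaviour of an elastic body in which cracks are cheap but are confined to a prescribed periodic region. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set, let $Q:=(0,1)^n$, and let $K\subset\R^n$ be a $\Z^n$-periodic Borel set, which we call the \emph{brittle set}. Given a period $\e>0$ and a toughness $\alpha_\e$, the energy of an anti-plane displacement $u$ is
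\begin{equation}\label{energy}
\F^\e(u):=
\begin{cases}
\displaystyle\int_\Omega|\nabla u|^2dx+\alpha_\e\Hn(S_u)&\text{if }u\in SBV^2(\Omega),\ S_u\subset\e K,\\
+\infty&\text{otherwise in }L^2(\Omega).
\end{cases}
\end{equation}

The model was studied by Scardia \cite{S1} when the brittle part of the cell is a finite disjoint union of Lipschitz domains and smooth hypersurfaces, all contained in $Q_\delta:=(\delta,1-\delta)^n$ for a fixed $\delta>0$. She proved that the $\Gamma$-limit is an integral functional with domain $H^1(\Omega)$. Its density is a quadratic form $f_0$ if $\alpha_\e\ll\e$ (subcritical regime), a non-quadratic function $f_{hom}$ if $\alpha_\e=\e$ (critical regime), and $|\xi|^2$ if $\alpha_\e\gg\e$ (supercritical regime). She also conjectured that
\begin{equation}\label{conj}
\lim_{\xi\to0}\frac{f_{hom}(\xi)}{|\xi|^2}=1.
\end{equation}
A vectorial version with a non-interpenetration constraint is treated in \cite{S2}. Pellet, Scardia and Zeppieri \cite{PSZ} allow the matrix to break as well, and find that the critical density equals $|\xi|^2$ for small $\xi$. Their inclusions are again Lipschitz sets compactly contained in the cell. A geometry depending on $\e$, namely an unbreakable grid of vanishing relative thickness in a material of fixed toughness, was analysed by Barchiesi and Dal Maso \cite{BDM} and by Dal Maso and Zeppieri \cite{DMZ}.

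Here we assume nothing about $K$. It may be irregular, connected, or dense. In Section 2 we define by a cell formula a density $f_\ell$ for every $\ell\in[0,+\infty)$, with $f_1=f_{hom}$. The results are expressed in terms of
\begin{equation}\label{three}
\begin{gathered}
\lambda(K):=\min_{|\xi|=1}f_0(\xi)\in[0,1],\qquad N(K):=\{\xi:f_{hom}(\xi)=0\},\\
\rho(K):=\sup\{r\ge0: f_{hom}(\xi)=|\xi|^2\text{ whenever }|\xi|\le r\}.
\end{gathered}
\end{equation}
Thus $\lambda$ is the least stiffness of the fully damaged material, and $\rho$ is the \emph{elastic threshold}, below which no damage occurs. The set $N$ turns out to be a linear subspace.

Our main estimate (Theorem \ref{main}) is that for every brittle set
\begin{equation}\label{mainest}
\rho(K)^2\ \ge\ c(n)\,\frac{\lambda(K)^{p}}{(1-\lambda(K))^{1/n}},\qquad p:=\frac{2n-3}{n-1}.
\end{equation}
No geometric feature of $K$ other than $\lambda$ enters. Up to the value of $c(n)$, the estimate is optimal in every dimension and in the whole range $0<\lambda<1$ (Theorem \ref{optimal}). The extremal configurations are nets of thin unbreakable fibres when $\lambda$ is small, and small brittle inclusions when $\lambda$ is close to $1$.

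If $\alpha_\e/\e\to\ell<+\infty$, we show that for every $K$ the $\Gamma$-limit of $\F^\e$ at $u\in H^1(\Omega)$ is $\int_\Omega f_\ell(Du)\,dx$. The limit is $+\infty$ outside $H^1(\Omega)$ if and only if $\lambda>0$ (Theorem \ref{homog}). The general form of \eqref{conj}, valid for every $K$, is
\begin{equation}\label{smallstrain}
\lim_{t\to0}\frac{f_{hom}(t\xi)}{t^2}=\dist(\xi,N)^2
\end{equation}
(Theorem \ref{small}). Moreover (Theorem \ref{equiv}),
\[
N=\{0\}\iff\rho>0\iff\text{the $\Gamma$-limit is the Dirichlet integral whenever }\e\ll\alpha_\e\ll1.
\]
These conditions are strictly weaker than $\lambda>0$. In particular, \emph{the three limit models of \cite{S1}, with domain $H^1(\Omega)$, are obtained if and only if $\lambda(K)>0$}. This covers, for instance, every closed $K$ whose complement is nonempty and connected.

Since \eqref{mainest} is uniform in $K$, the brittle set may also depend on $\e$. The limit is undamaged as soon as
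\begin{equation}\label{varying}
\alpha_\e\,\lambda(K_\e)^p\gg\e,
\end{equation}
and this scaling is optimal (Theorem \ref{super} and Remark \ref{sharpscaling}). For a planar grid of relative thickness $\delta$ and $\alpha_\e=1$, it is the condition $\delta\gg\e$ of \cite{BDM}.

Two degenerate situations are not fully described. When $\lambda=0$ and $\ell<+\infty$ we do not compute the $\Gamma$-limit outside $H^1(\Omega)$, and when $N\ne\{0\}$ we do not compute the supercritical limit.

The proofs in \cite{S1,PSZ} use extension operators and work cell by cell, which is not possible for a general $K$. For linear problems it is known that extensions can be avoided, see Zhikov \cite{Zh}, and our Section 3 relies on standard arguments. The real difficulty is to bound the energy released by a crack linearly in its area. For a single small crack this is the problem of Chambolle, Giacomini and Ponsiglione \cite{CGP}, who point out the obstruction caused by needle-like cracks when $n\ge3$. Such cracks are responsible for the exponent $p$ in \eqref{mainest}. Our main tool is a random superposition of lattice translates: one efficient crack, repeated in this way, makes the whole material soft in some direction.

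The paper is organized as follows. Section 2 contains the notation and the cell formula, and Section 3 treats the case $\ell<+\infty$. In Section 4 we prove the superposition lemma and \eqref{smallstrain}. Section 5 is devoted to \eqref{mainest} and Section 6 to the supercritical regime. In the Appendix we give a short direct argument for separated inclusions, with the optimal dependence on $\delta$.

\section{Preliminaries and formulation of the problem}

Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$. Cubes have sides parallel to the axes, $Q^*:=(-1,1)^n$, and \emph{periodic} means $\Z^n$-periodic. All $\Gamma$-limits are taken in the strong topology of $L^2(\Omega)$. We write $\F^\e(u,U)$ for the energy \eqref{energy} computed on an open set $U$. The periodization of a function $g$ with compact support is
\[
\Per g:=\sum_{z\in\Z^n}g(\cdot+z).
\]

For functions of bounded variation we follow \cite{AFP}. We write $Du=\nabla u\,\Ln+D^su$, and $SBV^2(U)$ is the space of $u\in SBV(U)$ with $\nabla u\in L^2$ and $\Hn(S_u)<+\infty$. Inclusions involving jump sets are understood up to $\Hn$-negligible sets. Besides the Sobolev--Poincar\'e and trace inequalities in $BV$, we use three known results on a cube $U$.

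\begin{itemize}
\item[(S)] \emph{Slicing} \cite[Section 3.11]{AFP}. The restriction of $u\in SBV^2(U)$ to a.e.\ line parallel to $e_i$ is in $SBV^2$, has derivative $\nabla u\cdot e_i$, and jumps only at points of $S_u$. The integral over these lines of the number of jumps is at most $\Hn(S_u)$. By the characterization of $SBV$ through lines and Fubini's theorem, the restriction $u^{i,s}$ of $u$ to $U\cap\{x_i=s\}$ is in $SBV^2$ for a.e.\ $s$, with $|\nabla u^{i,s}|\le|\nabla u|$ and $\int\mathcal H^{n-2}(S_{u^{i,s}})\,ds\le C\Hn(S_u)$.
\item[(D)] \emph{Divergence equation} \cite{Bog}. If $g\in L^2(U)$ has mean zero, there is $V\in H^1_0(U;\R^n)$ with $\dive V=g$ and $\|DV\|_{L^2}\le C\|g\|_{L^2}$.
\item[(L)] \emph{Lipschitz truncation} \cite{AF,DMS}. If $v\in H^1_0(U)$ and $\Lambda>0$, there is a $\Lambda$-Lipschitz function $v_\Lambda$ on $\R^n$, vanishing outside $U$, with $\Ln(\{v_\Lambda\ne v\})\le C\Lambda^{-2}\|Dv\|^2_{L^2}$.
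\end{itemize}

For $w\in SBV^2(\R^n)$ with compact support we set
\[
\El(w):=\int_{\R^n}|\nabla w|^2dx,\qquad \Su(w):=\Hn(S_w),\qquad J(w):=\int_{\R^n}\nabla w\,dx=-D^sw(\R^n).
\]
Let $X$ be the space of such functions which belong to $L^2(\R^n)$ and satisfy $S_w\subset K$. It is a vector space, invariant under integer translations. For $\ell\ge0$ we define
\begin{equation}\label{cell}
f_\ell(\xi):=\inf\Big\{\frac1{L^n}\Big(\int_{LQ}|\xi+\nabla w|^2dx+\ell\,\Su(w)\Big):L\in\mathbb N,\ w\in X,\ \spt w\subset LQ\Big\},
\end{equation}
and $f_{hom}:=f_1$. This agrees with the asymptotic cell formula of \cite{S1}, as one sees by truncating a competitor and tiling a large cube with its copies. The quantities $\lambda$, $N$, $\rho$ are given by \eqref{three}.

\begin{lem}\label{basic}
The function $f_\ell$ is even and continuous, and $0\le f_\ell(\xi)\le|\xi|^2$. It is nondecreasing in $\ell$, it converges pointwise to $f_0$ as $\ell\to0$, and
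\begin{equation}\label{scaling}
f_\ell(t\xi)=t^2f_{\ell/t^2}(\xi)\qquad\text{for }t\ne0.
\end{equation}
Moreover, with the convention $\inf\emptyset=+\infty$,
\begin{equation}\label{rho}
\rho^2=\inf\Big\{\frac{\El(w)\,\Su(w)}{|J(w)|^2}:w\in X,\ J(w)\ne0\Big\}.
\end{equation}
\end{lem}

\begin{proof}
The upper bound follows by taking $w=0$, and \eqref{scaling} by replacing $w$ with $tw$. Monotonicity in $\ell$ is clear, and the limit as $\ell\to0$ is an exchange of two infima. Expanding the square,
\[
f_\ell(\xi)-|\xi|^2=\inf_{L,w}L^{-n}\big(2\,\xi\cdot J(w)+\El(w)+\ell\,\Su(w)\big).
\]
The right-hand side is finite and concave in $\xi$, hence continuous. For $\ell=1$ it vanishes if and only if $2t\,\xi\cdot J(w)+t^2\El(w)+\Su(w)\ge0$ for all $t\in\R$ and $w\in X$. This is equivalent to $(\xi\cdot J(w))^2\le\El(w)\Su(w)$ for all $w\in X$, which gives \eqref{rho}.
\end{proof}

\begin{lem}\label{shadow}
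If $v\in SBV^2(\R^n)$ vanishes outside a cube of side $1$, then $|J(v)|^2\le\El(v)\,\Su(v)$.
\end{lem}

\begin{proof}
By (S), the integral of $\nabla v\cdot e_i$ vanishes on a.e.\ line parallel to $e_i$ which misses $S_v$. The other lines fill a part of the cube of volume at most $\Su(v)$. Hence $(J(v)\cdot e_i)^2\le\Su(v)\int|\nabla v\cdot e_i|^2dx$, and we sum over $i$.
\end{proof}

\section{Subcritical and critical regimes: arbitrary brittle sets}

In this section $\alpha_\e\ge0$ and $\alpha_\e/\e\to\ell\in[0,+\infty)$. For $u\in H^1(\Omega)$ and $h>0$, let $\mathcal U_h$ be the family of cubes $h(z+Q)$, $z\in\Z^n$, contained in $\Omega$. Let $\xi_U$ be the mean of $Du$ on $U$ and let $g_h:=\sum_{U\in\mathcal U_h}\xi_U\chi_U$. Then $g_h\to Du$ in $L^2(\Omega)$ as $h\to0$, so by Lemma \ref{basic}
\begin{equation}\label{gh}
\sum_{U\in\mathcal U_h}\Ln(U)f_\ell(\xi_U)=\int_\Omega f_\ell(g_h)\,dx\to\int_\Omega f_\ell(Du)\,dx.
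\end{equation}

\begin{thm}[Bound from below]\label{below}
If $u\in H^1(\Omega)$ and $u^\e\to u$ in $L^2(\Omega)$, then
\[
\liminf_{\e\to0}\F^\e(u^\e)\ge\int_\Omega f_\ell(Du)\,dx.
\]
\end{thm}

\begin{proof}
We may assume that the energies are finite. Fix $\eta>0$, $U\in\mathcal U_h$, and $\varphi\in C_c^\infty(U)$ with $0\le\varphi\le1$. Set $w^\e:=\varphi(u^\e-u)$. For small $\e$ there are cubes $U^\e=\e(z_\e+L_\e Q)$, with $z_\e\in\Z^n$ and $L_\e\in\mathbb N$, such that $\spt\varphi\subset U^\e\subset U$ and $\Ln(U^\e)\to\Ln(U)$. Using $\e^{-1}w^\e(\e(\cdot+z_\e))$ in \eqref{cell} we get
\[
\Ln(U^\e)f_\ell(\xi_U)\le\int_U|\xi_U+\nabla w^\e|^2dx+\ell\e\,\Hn(S_{u^\e}\cap U).
\]
Now $\xi_U+\nabla w^\e=\varphi\nabla u^\e+(\xi_U-\varphi Du)+(u^\e-u)D\varphi$, and the last term tends to $0$ in $L^2$. Also $\ell\e\le(1+\eta)\alpha_\e$ for small $\e$. Therefore
\[
\Ln(U)f_\ell(\xi_U)\le(1+\eta)\liminf_{\e\to0}\F^\e(u^\e,U)+(1+\eta^{-1})\int_U|\xi_U-\varphi Du|^2dx.
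\]
We let $\varphi$ increase to $1$ and sum over $U$. The claim follows from \eqref{gh} by letting first $h\to0$ and then $\eta\to0$.
\end{proof}

\begin{thm}[Bound from above]\label{above}
For every $u\in H^1(\Omega)$ there exist $u^\e\to u$ in $L^2(\Omega)$ such that $\limsup_{\e\to0}\F^\e(u^\e)\le\int_\Omega f_\ell(Du)\,dx$.
\end{thm}

\begin{proof}
For each $U\in\mathcal U_h$ choose $L_U$ and $w_U$ which realize $f_\ell(\xi_U)$ up to an error $\eta$. Let $u^\e$ be the sum of $u$ and of all functions $\e\,w_U(x/\e-z)$, where $U\in\mathcal U_h$, $z\in L_U\Z^n$ and $\e(z+L_UQ)\subset U$. Then $u^\e\to u$ in $L^2(\Omega)$, $S_{u^\e}\subset\e K$, and
\[
\limsup_{\e\to0}\F^\e(u^\e)\le(1+\eta)\int_\Omega(f_\ell(g_h)+\eta)\,dx+(1+\eta^{-1})\int_\Omega|Du-g_h|^2dx.
\]
We conclude by \eqref{gh} and a diagonal argument.
\end{proof}

\begin{lem}\label{props}
The following properties hold.
\begin{itemize}
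\item[(a)] If $W$ is $L\Z^n$-periodic with $L\in\mathbb N$, belongs locally to $SBV^2\cap L^2$, and $S_W\subset K$, then
\begin{equation}\label{periodic}
L^nf_\ell(\xi)\le\int_{LQ}|\xi+\nabla W|^2dx+\ell\,\Hn\big(S_W\cap[0,L)^n\big).
\end{equation}
\item[(b)] $f_0(\xi)$ is the infimum of $\int_Q|\xi+\nabla W|^2dx$ over the functions in {\rm(a)} with $L=1$. In particular $f_0$ is a quadratic form.
\item[(c)] $f_\ell$ is convex, $N$ is a linear subspace, and $f_\ell(\xi)\le\dist(\xi,N)^2$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), apply Theorem \ref{below} on $Q$ with $\alpha_\e=\ell\e$ to $u^\e=\xi\cdot x+\e W(x/\e)$. This also gives one inequality in (b). For the other, given $L$ and $w$ as in \eqref{cell}, take $W=L^{-n}\Per w$ and use Jensen's inequality.

Being the restriction of a $\Gamma$-limit, $u\mapsto\int_Qf_\ell(Du)\,dx$ is sequentially weakly lower semicontinuous on $H^1(Q)$. Hence $f_\ell$ is convex. The set $N$ is then convex and symmetric, and $f_1(t\xi)\le t^2f_1(\xi)$ for $t\ge1$ by \eqref{scaling}. So $N$ is a subspace, and by \eqref{scaling} every $f_\ell$ vanishes on it. A finite convex function which vanishes on a subspace is invariant under translations along it. The last inequality thus follows from $f_\ell(\xi)\le|\xi|^2$.
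\end{proof}

\begin{thm}\label{homog}
For every brittle set $K$, the $\Gamma$-limit of $\F^\e$ exists at each $u\in H^1(\Omega)$ and equals $\int_\Omega f_\ell(Du)\,dx$. It equals $+\infty$ at every $u\in L^2(\Omega)\setminus H^1(\Omega)$ if and only if $\lambda>0$.
\end{thm}

\begin{proof}
The first assertion is given by Theorems \ref{below} and \ref{above}.

\emph{First step: $\lambda>0$.} Let $u^\e\to u$ in $L^2(\Omega)$ with $\F^\e(u^\e)\le M$ along a sequence. Let $\Omega'\subset\subset\Omega$ and let $\psi\ge0$ be a mollifier with small support. On $\Omega'$ define $v^\e:=\sum_{z\in\Z^n}c^\e_z\,u^\e(\cdot-\e z)$, where the $c^\e_z$ are proportional to $\psi(\e z)$ and have sum $1$. Then $v^\e\in SBV^2(\Omega')$, $S_{v^\e}\subset\e K$, $v^\e\to\psi*u$ in $L^2(\Omega')$, and $\int_{\Omega'}|\nabla v^\e|^2dx\le M$. Theorem \ref{below} with zero toughness gives $\lambda\int_{\Omega'}|D(\psi*u)|^2dx\le M$. Since $\psi$ and $\Omega'$ are arbitrary, $u\in H^1(\Omega)$.

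\emph{Second step: $\lambda=0$.} Let $|e|=1$ and $f_0(e)=0$. By Lemma \ref{basic}, $f_\ell(te)/t^2\to0$ as $t\to+\infty$. Choose $t_k\ge2^k$ with $f_\ell(t_ke)\le2^{-k}t_k^2$. Let $I$ be an interval such that the sections $\Omega\cap\{x\cdot e=s\}$, $s\in I$, have measure bounded away from zero. Take disjoint intervals $I_k\subset I$ of length $\mathcal L^1(I)\,t_k^{-2}$, and set
\[
u_m(x):=\sum_{k=1}^m t_k\,\mathcal L^1\big(I_k\cap(-\infty,x\cdot e)\big).
\]
The integrals $\int_\Omega f_\ell(Du_m)\,dx$ are bounded, and $u_m$ converges uniformly to a function $u\notin H^1(\Omega)$. The $\Gamma$-limsup is lower semicontinuous, so it is finite at $u$.
\end{proof}

\begin{rem}
If $K$ is closed and $\R^n\setminus K$ is nonempty and connected, then $\lambda>0$. Indeed, join a point $x$ to $x+e_i$ by a polygonal path outside $K$. Integrating $\xi+\nabla W$ along the small translates of this path bounds $|\xi_i|$ by a multiple of $\|\xi+\nabla W\|_{L^2(Q)}$, for every $W$ in Lemma \ref{props}(b).
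\end{rem}

\section{Critical regime: small strains}

Every periodic field $G\in L^2_{loc}(\R^n;\R^n)$ has an $L^2(Q)$-orthogonal decomposition
\begin{equation}\label{helm}
G=\int_QG\,dx+D\phi+\Pi G,
\end{equation}
where $\phi\in H^1_{loc}$ is periodic, and $\Pi G$ is periodic, divergence free and of mean zero. We have $\Pi G=0$ if and only if $G$ is curl free. The next lemma turns a compactly supported crack into an upper bound for $f_\ell$.

\begin{lem}[Superposition]\label{superpos}
Let $w=w_1+\dots+w_m$ with $w_k\in X$. Then for every $\ell\ge0$
\[
f_\ell(J(w))\le\|\Pi\Per\nabla w\|^2_{L^2(Q)}+2\sum_{k=1}^m\sqrt{\ell\,\El(w_k)\,\Su(w_k)}.
\]
\end{lem}

\begin{proof}
The field $G:=\Per\nabla w$ has mean $J(w)$. Let $\phi$ be as in \eqref{helm}. Fix $a_1,\dots,a_m>0$ and an integer $L$ larger than the diameters of the supports of the $w_k$. For $z\in\{0,\dots,L-1\}^n$ let $\nu_{k,z}$ be independent Poisson variables with mean $a_k$, hence with variance $a_k$. Extend them $L\Z^n$-periodically in $z$, and define
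\[
W:=\phi-\sum_{k=1}^m\sum_{z\in\Z^n}\frac{\nu_{k,z}}{a_k}\,w_k(\cdot+z).
\]
Every realization is admissible in \eqref{periodic}. For fixed $x$ and $k$, the points $z$ with $x+z\in\spt w_k$ are distinct modulo $L\Z^n$, so the terms contributing at $x$ are independent. The expectation of $J(w)+\nabla W(x)$ is $-\Pi G(x)$, and therefore
\[
\mathbb E\,|J(w)+\nabla W(x)|^2=|\Pi G(x)|^2+\sum_k a_k^{-1}\,\Per(|\nabla w_k|^2)(x).
\]
Since the $\nu_{k,z}$ are nonnegative integers,
\[
\Hn\big(S_W\cap[0,L)^n\big)\le\sum_k\ \sum_{z\in\{0,\dots,L-1\}^n}\nu_{k,z}\,\Su(w_k).
\]
We insert this in \eqref{periodic} and take expectations. This gives
\[
f_\ell(J(w))\le\|\Pi G\|_{L^2(Q)}^2+\sum_k\big(a_k^{-1}\El(w_k)+\ell\,a_k\,\Su(w_k)\big),
\]
and it remains to take the infimum over the $a_k$.
\end{proof}

The first term can be estimated without regard to periodicity. The proof uses the skew-symmetric potential familiar in homogenization \cite{JKO}.

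\begin{lem}\label{local}
If $G$ is periodic and $h\in H^1(Q^*)$, then $\|\Pi G\|_{L^2(Q)}\le C\|G-Dh\|_{L^2(Q^*)}$.
\end{lem}

\begin{proof}
Let $\tau:=\Pi G$, let $b$ be a periodic solution of $\Delta b=\tau$, and let $\Psi_{ij}:=\partial_jb_i-\partial_ib_j$. As $\dive b=0$, we have $\tau_i=\sum_j\partial_j\Psi_{ij}$, and $\|\Psi\|_{H^1(Q)}\le C\|\tau\|_{L^2(Q)}$. Fix $\zeta\in C_c^\infty(Q^*)$ with $\Per\zeta=1$ and set $\tilde\tau_i:=\sum_j\partial_j(\zeta\Psi_{ij})$. The field $\tilde\tau$ is divergence free, has compact support in $Q^*$, and $\Per\tilde\tau=\tau$. Hence
\[
\|\tau\|^2_{L^2(Q)}=\int_QG\cdot\tau\,dx=\int_{Q^*}(G-Dh)\cdot\tilde\tau\,dx\le C\|G-Dh\|_{L^2(Q^*)}\|\tau\|_{L^2(Q)}.\qedhere
\]
\end{proof}

\begin{thm}\label{small}
For every brittle set $K$ and every $\xi\in\R^n$,
\[
\lim_{t\to0}\frac{f_{hom}(t\xi)}{t^2}=\dist(\xi,N)^2,\qquad\lim_{t\to+\infty}\frac{f_{hom}(t\xi)}{t^2}=f_0(\xi).
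\]
In particular, $f_{hom}$ is not $2$-homogeneous if $0<\lambda<1$.
\end{thm}

\begin{proof}
The second limit is contained in Lemma \ref{basic}. The last assertion follows from the two limits, since $\lambda>0$ implies $N=\{0\}$. By \eqref{scaling} and Lemma \ref{props}(c), it remains to prove that $\lim_{k\to\infty}f_k(\xi)\ge\dist(\xi,N)^2$.

Choose $L_k$ and $w_k$ which realize $f_k(\xi)$ up to an error $1/k$. Then $\El(w_k)\le ML_k^n$ and $\Su(w_k)\le ML_k^n/k$, with $M$ depending only on $\xi$. Set $v_k:=L_k^{-n}w_k$ and $G_k:=\Per\nabla v_k$. Using Jensen's inequality for the last two estimates, we find
\begin{equation}\label{vk}
\El(v_k)\,\Su(v_k)\le\frac{M^2}k,\qquad\|G_k\|^2_{L^2(Q)}\le M,\qquad|\xi+J(v_k)|^2\le f_k(\xi)+\frac1k.
\end{equation}
Along a subsequence, $G_k\rightharpoonup G$ weakly in $L^2_{loc}$, and $J(v_k)\to\bar G:=\int_QG\,dx$.

\emph{First step: $G$ is curl free.} Let $i\ne j$, let $\psi\in C_c^\infty(B_1)$ be radial, and let $\tau:=\partial_j\psi\,e_i-\partial_i\psi\,e_j$. Consider the circles which are the orbits of the rotations in the variables $(x_i,x_j)$. On each of them $\tau$ is a constant multiple of the unit tangent. Let $v\in SBV^2(B_1)$. By (S) in cylindrical coordinates, $\tau\cdot\nabla v$ has integral zero on a.e.\ circle which misses $S_v$. The projection onto the space of orbits is $1$-Lipschitz, so the other circles fill a volume at most $2\pi\Hn(S_v)$. Thus
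\[
\Big|\int_{B_1}\tau\cdot\nabla v\,dx\Big|\le C\|D\psi\|_{L^\infty}\,\Hn(S_v)^{1/2}\,\|\nabla v\|_{L^2(B_1)}.
\]
We apply this to $v_k(\cdot+x_0+z)$ and sum over $z\in\Z^n$. For every $x_0$ we get
\[
\Big|\int\tau(x-x_0)\cdot G_k(x)\,dx\Big|\le C\|D\psi\|_{L^\infty}\sqrt{\El(v_k)\,\Su(v_k)}\to0.
\]
So $(\partial_iG_j-\partial_jG_i)*\psi=0$ for every radial $\psi$, where $G_i,G_j$ denote components of $G$. Hence $\Pi G=0$.

\emph{Second step: $\bar G\in N$.} By Mazur's lemma there are finite convex combinations $\tilde v_m=\sum_{k\ge m}c_{m,k}v_k$ with $\Per\nabla\tilde v_m\to G$ strongly in $L^2(Q)$. Lemma \ref{superpos}, applied with the summands $c_{m,k}v_k$, gives
\[
f_1(J(\tilde v_m))\le\|\Pi\Per\nabla\tilde v_m\|_{L^2(Q)}^2+2M/\sqrt m\to0.
\]
Therefore $f_1(\bar G)=0$. By \eqref{vk}, $\lim_kf_k(\xi)\ge|\xi+\bar G|^2\ge\dist(\xi,N)^2$.
\end{proof}

\section{Critical regime: the elastic threshold}

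By \eqref{rho}, a lower bound for $\rho$ is an estimate of $|J(w)|^2$ by $\El(w)\Su(w)$. We first reduce this estimate to a property of bounded functions, and then use the superposition lemma. The case $n=2$ needs a separate argument.

\subsection{Reduction to bounded functions}

Set $\vartheta:=10^{-n}/2$.

\begin{defn}
Let $\beta,\eta>0$. A \emph{$(\beta,\eta)$-splitting} is a function $u\in SBV^2(U)$, where $U$ is an open cube of any side $R>0$, such that $0\le u\le1$, $S_u\subset K$, the sets $\{u=0\}$ and $\{u=1\}$ both have measure at least $\vartheta R^n$, and
\begin{equation}\label{splitting}
\Hn(S_u)\le\beta R^n,\qquad\int_U|\nabla u|^2dx\le\eta R^{n-2}.
\end{equation}
\end{defn}

Notice that the jump set is compared with the volume of the cube, so that for large $R$ it may be much larger than a cross section. Every splitting satisfies
\begin{equation}\label{variation}
|Du|(U)\le\sqrt\eta\,R^{n-1}+\beta R^n.
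\end{equation}

The next proof combines the Whitney covering underlying Lipschitz truncation with the use of medians, as in the Poincar\'e inequality of De Giorgi, Carriero and Leaci \cite{DGCL}.

\begin{lem}\label{whitney}
If $\eta\le1$ and there is no $(\beta,\eta)$-splitting, then $\rho^2\ge c\,\beta\eta$.
\end{lem}

\begin{proof}
Let $w\in X$. We may assume $\Su(w)>0$, since otherwise $J(w)=0$.

\emph{First step: covering.} Let $\mu$ be the restriction of $\Hn$ to $S_w$, let $\kappa:=(6\sqrt n)^{-n}$, and define
\[
\omega:=\{x\in\R^n:\mu(B_r(x))>\kappa\beta r^n\text{ for some }r>0\}.
\]
This set is open and bounded. By Vitali's covering lemma,
\begin{equation}\label{omega}
\Ln(\omega)\le C\,\Su(w)/\beta.
\end{equation}
As $\mu$ is singular, $\mu(B_r(x))/r^n\to+\infty$ for $\mu$-a.e.\ $x$ when $r\to0$. So $\mu$, and hence $D^sw$, is concentrated on $\omega$.

Let $T_k$ be the maximal closed dyadic cubes with $\dist(T_k,\R^n\setminus\omega)\ge10\diam T_k$, and let $r_k$ be their sides. They have disjoint interiors and their union is $\omega$. By maximality, $\dist(T_k,\R^n\setminus\omega)<22\diam T_k$. Consequently $r_k/2\le r_l\le2r_k$ whenever $T_k$ and $T_l$ touch.

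Let $U_k$ be the open cube concentric with $T_k$ and of side $5r_k$. Its closure contains all cubes touching $T_k$. The distance of its points from $\R^n\setminus\omega$ lies between $8\diam T_k$ and $25\diam T_k$, so the $U_k$ have overlap bounded by $C$. Finally, $U_k$ lies in a ball of radius $26\sqrt n\,r_k$ centred outside $\omega$. By the choice of $\kappa$, this gives $\mu(U_k)\le\beta(5r_k)^n$.

\emph{Second step: comparison of medians.} Let $m_k$ be a median of $w$ on $T_k$. Suppose that $T_l$ touches $T_k$ and $m_l\ne m_k$. On $U_k$ consider
\[
u:=\Big(\frac{w-m_k}{m_l-m_k}\vee0\Big)\wedge1.
\]
It equals $0$ on at least half of $T_k$ and $1$ on at least half of $T_l$. Thus it meets all requirements for a splitting, except possibly the second one in \eqref{splitting}. That one must then fail, so
\begin{equation}\label{medians}
|m_k-m_l|^2\le C\eta^{-1}r_k^{2-n}\int_{U_k}|\nabla w|^2dx.
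\end{equation}

\emph{Third step: conclusion.} Let $v:=\sum_km_k\chi_{T_k}$ on $\omega$. The covering is locally finite in $\omega$, and each cube touches at most $C$ others. By \eqref{medians},
\[
|Dv|(\omega)\le C\eta^{-1/2}\sum_kr_k^{n/2}\|\nabla w\|_{L^2(U_k)}\le C\eta^{-1/2}\sqrt{\Ln(\omega)\,\El(w)}.
\]
Let $g_k:=(m_k-w)\chi_{T_k}$. The Poincar\'e and trace inequalities give $|Dg_k|(\R^n)\le C|Dw|(\operatorname{int}T_k)$, so $\sum_kg_k$ converges in $BV(\R^n)$. Each $g_k$ has compact support in $\omega$, hence $Dg_k(\omega)=0$. Since $v=w+\sum_kg_k$ in $\omega$, we obtain
\[
Dv(\omega)=Dw(\omega)=\int_\omega\nabla w\,dx-J(w).
\]
Therefore $|J(w)|^2\le C\eta^{-1}\Ln(\omega)\El(w)$, and the claim follows from \eqref{omega} and \eqref{rho}.
\end{proof}

\begin{lem}\label{test}
There is $c_0=c_0(n)\in(0,1)$ with the following property. For every $(\beta,\eta)$-splitting $u$ there is a $1$-Lipschitz function $\varphi$ on $\R^n$, vanishing wherever $\dist(x,\R^n\setminus U)\le c_0R$, such that
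\begin{equation}\label{testeq}
|\varphi|\le R,\qquad\Big|\int_Uu\,D\varphi\,dx\Big|\ge c_0R^n.
\end{equation}
If $\sqrt\eta\le c_0/2$, then $R\ge c_0/(2\beta)$.
\end{lem}

\begin{proof}
The construction of $\varphi$ uses only the bounds $0\le u\le 1$ and the measures of $\{u=0\}$ and $\{u=1\}$, so we may rescale to $R=1$. Let $U'$ be the concentric cube with $\Ln(U\setminus U')=\vartheta/2$, and let $\bar u$ be the mean of $u$ on $U'$. By (D) there is $V\in H^1_0(U';\R^n)$ with $\dive V=u-\bar u$ and $\|DV\|_{L^2}\le C$. Then
\[
\int_{U'}u\dive V\,dx=\int_{U'}(u-\bar u)^2dx\ge\frac\vartheta2\big(\bar u^2+(1-\bar u)^2\big)\ge\frac\vartheta4.
\]
So some component $v=V_i$ satisfies $\int u\,\partial_iv\,dx\ge\vartheta/(4n)$. Let $v_\Lambda$ be given by (L) on $U'$. The gradients of $v$ and $v_\Lambda$ agree a.e.\ on $\{v=v_\Lambda\}$, hence $\|Dv-Dv_\Lambda\|_{L^1}\le C/\Lambda$. We fix $\Lambda=\Lambda(n)$ so that this is at most $\vartheta/(8n)$, and take $\varphi:=v_\Lambda/\Lambda$.

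For the last assertion, we integrate by parts in \eqref{testeq} and use \eqref{variation}. This gives $c_0\le\sqrt\eta+\beta R$.
\end{proof}

\subsection{The case $n\ge3$}

Let $q:=\frac{n-1}{2(n-2)}\in(\frac12,1]$. The exponent $p$ originates in the following inequality on hyperplanes, a variant of that in \cite{DGCL}.

\begin{lem}\label{slice}
Let $\Sigma$ be an $(n-1)$-dimensional cube of side $2$. If $v\in SBV^2(\Sigma)$, $0\le v\le1$, and $\bar v$ is the mean of $v$, then
\[
\|v-\bar v\|_{L^2(\Sigma)}\le C\|\nabla v\|_{L^2(\Sigma)}+C\,\mathcal H^{n-2}(S_v)^q.
\]
\end{lem}

\begin{proof}
Let $m$ be a median of $v$, let $\gamma:=1/q\in[1,2)$, and let $d:=\|v-m\|_{L^2}\ge\|v-\bar v\|_{L^2}$. The function $g:=|v-m|^{\gamma-1}(v-m)$ has median $0$, and $2q$ is the Sobolev exponent of $BV(\Sigma)$. By the chain rule and H\"older's inequality,
\[
d^\gamma=\|g\|_{L^{2q}}\le C|Dg|(\Sigma)\le Cd^{\gamma-1}\|\nabla v\|_{L^2}+C\,\mathcal H^{n-2}(S_v).
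\]
One of the last two terms is at least $d^\gamma/2$, and in either case the claim follows.
\end{proof}

\begin{lem}\label{key}
Let $n\ge3$. There is $\eta_0=\eta_0(n)\in(0,1)$ such that, if $\eta\le\eta_0$, $\beta=\eta^{\frac{n-2}{n-1}}$, and a $(\beta,\eta)$-splitting exists, then for some unit vector $e$
\[
f_\ell(e)\le C\big(\eta+\sqrt{\ell\beta}\,\big)\qquad\text{for every }\ell\ge0.
\]
\end{lem}

\begin{proof}
Let $u$ be a splitting and let $\varphi$ be given by Lemma \ref{test}. For $\eta_0$ small, that lemma also gives $c_0R>4\sqrt n$. Since $\beta\le\beta^q=\sqrt\eta$, from \eqref{variation} we get
\begin{equation}\label{variation2}
|Du|(U)\le2\sqrt\eta\,R^n.
\end{equation}

\emph{First step: a test function which varies only across good hyperplanes.} By (S) and Chebyshev's inequality, for each $i$ there is a set $I_i\subset(0,1)$ of measure $1/2$ such that for $s\in I_i$
\begin{equation}\label{good}
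\sum_{k\in\Z}\mathcal H^{n-2}(S_{u^{i,s+k}})\le C\beta R^n,\qquad\sum_{k\in\Z}\|\nabla u^{i,s+k}\|_{L^2}^2\le4\eta R^{n-2}.
\end{equation}
Define
\[
\Phi_i(t):=2\int_0^t\chi_{I_i+\Z}(s)\,ds,\qquad\psi(x):=\varphi\big(\Phi_1(x_1),\dots,\Phi_n(x_n)\big).
\]
Each $\Phi_i$ is nondecreasing and fixes the integers, so $|\Phi_i(t)-t|\le1$. Hence $\psi$ is Lipschitz, its support has distance more than $3\sqrt n$ from $\R^n\setminus U$, and
\begin{equation}\label{psi}
|\psi|\le R,\qquad|\psi-\varphi|\le\sqrt n,\qquad|\partial_i\psi(x)|\le2\chi_{I_i+\Z}(x_i)\quad\text{a.e.}
\end{equation}
Let $w:=\psi u$, extended by zero. Then $w\in X$ and
\[
J(w)=\int_Uu\,D\varphi\,dx-\int_U(\psi-\varphi)\,dDu+\int_U\psi\nabla u\,dx.
\]
By \eqref{splitting}, \eqref{variation2} and \eqref{psi}, the last two terms are bounded by $C\sqrt\eta R^n$. Thus, for $\eta_0$ small,
\begin{equation}\label{JES}
|J(w)|\ge\tfrac12c_0R^n,\qquad\El(w)\le CR^n,\qquad\Su(w)\le\beta R^n.
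\end{equation}

\emph{Second step: $\Per\nabla w$ is close to a gradient.} Let $Z:=\{z\in\Z^n:z+Q^*\subset U\}$. This set has at most $R^n$ elements, and it contains every $z$ such that $z+Q^*$ meets $\spt\psi$. Let $m_z$ be the mean of $u$ on $z+Q^*$, and let $h:=\sum_{z\in Z}m_z\psi(\cdot+z)$. In $Q^*$ we have $\Per\nabla w-Dh=G'+G''$, where
\[
G':=\sum_{z\in Z}(\psi\nabla u)(\cdot+z),\qquad G'':=\sum_{z\in Z}\big(u(\cdot+z)-m_z\big)D\psi(\cdot+z).
\]
By the Cauchy--Schwarz inequality, $\|G'\|^2_{L^2(Q^*)}\le CR^{n+2}\int_U|\nabla u|^2dx\le C\eta R^{2n}$.

We estimate the component $G''_i$ on the section $\Sigma:=Q^*\cap\{x_i=s\}$, for a.e.\ $s\in(-1,1)$. By \eqref{psi} it vanishes there unless $s\in I_i+\Z$, so assume $s\in I_i+\Z$. Let $v_z$ be the restriction of $u$ to $z+\Sigma$ and let $\bar v_z$ be its mean. As a function of $s\in(-1,1)$, $\bar v_z$ has mean $m_z$ and variation at most $|Du|(z+Q^*)$. Hence $|\bar v_z-m_z|\le|Du|(z+Q^*)$, and Lemma \ref{slice} gives
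\[
\|G''_i\|_{L^2(\Sigma)}\le2\sum_{z\in Z}\|v_z-m_z\|_{L^2}\le C\sum_{z\in Z}\Big(\|\nabla v_z\|_{L^2}+\mathcal H^{n-2}(S_{v_z})^q+|Du|(z+Q^*)\Big).
\]
The sets $z+\Sigma$ lie in the hyperplanes $\{x_i\in s+\Z\}$ and have bounded overlap. Since $q\le1$, H\"older's inequality, \eqref{good} and \eqref{variation2} yield
\[
\|G''_i\|_{L^2(\Sigma)}\le C\Big(R^{n/2}(\eta R^{n-2})^{1/2}+R^{n(1-q)}(\beta R^n)^q+\sqrt\eta\,R^n\Big)\le C\sqrt\eta\,R^n.
\]
We square, integrate in $s$ and sum over $i$. By Lemma \ref{local},
\begin{equation}\label{defect}
\|\Pi\Per\nabla w\|^2_{L^2(Q)}\le C\eta R^{2n}.
\end{equation}

\emph{Third step.} Apply Lemma \ref{superpos} to the single function $w/|J(w)|$. By \eqref{JES} and \eqref{defect}, the claim holds with $e=J(w)/|J(w)|$.
\end{proof}

\subsection{The case $n=2$}

In the plane we can repair all cracks outside a controlled number of unit squares. We choose the position of the grid by averaging, a device used for instance in \cite{Ch}.

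\begin{lem}\label{plane}
Let $n=2$. There is an absolute constant $s_0>0$ such that, if $w\in X$, $J(w)\ne0$, and $s:=\sqrt{\El(w)\Su(w)}/|J(w)|\le s_0$, then for some unit vector $e$
\[
f_\ell(e)\le C\big(s^2+s\sqrt\ell\,\big)\qquad\text{for every }\ell\ge0.
\]
\end{lem}

\begin{proof}
For $y\in Q$ let $\Gamma_y$ be the union of the boundaries of the squares $y+z+Q$, $z\in\Z^2$. For a.e.\ $y$, the restrictions of $w$ to the lines of $\Gamma_y$ are in $SBV^2$ and coincide with the traces of $w$ from both sides. Moreover, for a.e.\ $y$ the horizontal and vertical restrictions are continuous at the vertices and agree there. By (S) and Chebyshev's inequality we can fix such a $y$ for which the restrictions have at most $C\Su(w)$ jumps in total, and
\[
\int_{\Gamma_y}|\nabla w|^2d\mathcal H^1\le C\El(w).
\]
Call a square \emph{bad} if its boundary contains one of these jumps, and \emph{good} otherwise. There are at most $C\Su(w)$ bad squares.

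On a good square $T$ the trace of $w$ belongs to $H^1(\partial T)$. Its harmonic extension $w_T$ satisfies $\int_T|Dw_T|^2dx\le C\int_{\partial T}|\nabla w|^2d\mathcal H^1$. Set $v_T:=(w-w_T)\chi_T$ and $\tilde w:=w-\sum_{T\text{ good}}v_T$. Only finitely many $v_T$ are nonzero, $S_{v_T}\subset S_w\cap T$, and $\sum_T\El(v_T)\le C\El(w)$. Hence $\tilde w\in X$, its jump set lies in the bad squares, and
\[
\El(\tilde w)\le C\El(w),\qquad\Su(\tilde w)\le\Su(w).
\]
By Lemma \ref{shadow} and the Cauchy--Schwarz inequality,
\[
|J(w)-J(\tilde w)|\le\sum_T\sqrt{\El(v_T)\Su(v_T)}\le C\sqrt{\El(w)\Su(w)}=Cs\,|J(w)|.
\]
So $|J(\tilde w)|\ge|J(w)|/2$ if $s_0$ is small.

Let $Z$ be the set of $z\in\Z^2$ such that $z+Q^*$ meets a bad square. It has at most $C\Su(w)$ elements. The function $h:=\sum_{z\notin Z}\tilde w(\cdot+z)$ belongs to $H^1(Q^*)$, so by Lemma \ref{local}
\[
\|\Pi\Per\nabla\tilde w\|^2_{L^2(Q)}\le C\Big\|\sum_{z\in Z}\nabla\tilde w(\cdot+z)\Big\|^2_{L^2(Q^*)}\le C\,\Su(w)\,\El(w).
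\]
We conclude by applying Lemma \ref{superpos} to $\tilde w/|J(\tilde w)|$.
\end{proof}

\subsection{The optimal bound}

We can now prove the main result. Recall that $p=\frac{2n-3}{n-1}$.

\begin{thm}\label{main}
Let $n\ge2$ and let $K$ be any periodic Borel set. Then $\rho>0$ if and only if $N=\{0\}$. Moreover
\[
\rho^2\ge c\,\lambda^p\,(1-\lambda)^{-1/n},
\]
where $c>0$ depends only on $n$, and $\rho=+\infty$ if $\lambda=1$.
\end{thm}

\begin{proof}
\emph{First step: the equivalence.} If $\rho>0$, the subspace $N$ is trivial. Conversely, let $N=\{0\}$, so that $\min_{|e|=1}f_1(e)>0$. For $n=2$, Lemma \ref{plane} with $\ell=1$ bounds the quotient in \eqref{rho} away from zero. For $n\ge3$, Lemma \ref{key} with $\ell=1$ shows that there is no $(\eta^{\frac{n-2}{n-1}},\eta)$-splitting when $\eta$ is small, and Lemma \ref{whitney} gives $\rho>0$.

\emph{Second step: $\rho^2\ge c\lambda^p$.} We may assume $\lambda>0$, and we use the same lemmas with $\ell=0$. For $n=2$, every $w$ in \eqref{rho} satisfies $s>s_0$ or $\lambda\le Cs^2$. As $\lambda\le1$, this gives $\rho^2\ge c\lambda$. For $n\ge3$, take $\eta=c'\lambda$ and $\beta=\eta^{\frac{n-2}{n-1}}$. If $c'=c'(n)$ is small, the conclusion of Lemma \ref{key} contradicts $f_0(e)\ge\lambda$. So there is no $(\beta,\eta)$-splitting, and $\rho^2\ge c\beta\eta=c(c'\lambda)^p$ by Lemma \ref{whitney}.

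\emph{Third step: $\lambda$ close to $1$.} Let $w\in X$ with $J(w)\ne0$. By Lemma \ref{props}(b) with $\xi=J(w)/|J(w)|$ and $W=t\Per w$, we have $\lambda\le1+2t|J(w)|+t^2\|\Per\nabla w\|_{L^2(Q)}^2$ for all $t\in\R$. Therefore
\begin{equation}\label{nearone}
|J(w)|^2\le(1-\lambda)\,\|\Per\nabla w\|^2_{L^2(Q)}.
\end{equation}
If $\lambda=1$, there is no such $w$, and $\rho=+\infty$.

Let $\lambda<1$ and $\eta:=c_0^2/4$, and suppose that $u$ is a $(\beta,\eta)$-splitting for some $\beta$. With $\varphi$ as in Lemma \ref{test}, the function $w:=\varphi u$ satisfies $|J(w)|\ge c_0R^n/2$ and $\El(w)\le4R^n$. At each point at most $(R+1)^n$ terms of $\Per\nabla w$ are nonzero, so $\|\Per\nabla w\|^2_{L^2(Q)}\le(R+1)^n\El(w)$. By \eqref{nearone},
\[
\frac R{R+1}\le C_1(1-\lambda)^{1/n}
\]
for some $C_1=C_1(n)$.

If $C_1(1-\lambda)^{1/n}\le1/2$, this forces $R\le2C_1(1-\lambda)^{1/n}$. Since $R\ge c_0/(2\beta)$, there is no splitting with $\beta=\frac{c_0}{8C_1}(1-\lambda)^{-1/n}$. Lemma \ref{whitney} then gives $\rho^2\ge c(1-\lambda)^{-1/n}$, which implies the claim. If instead $C_1(1-\lambda)^{1/n}>1/2$, the claim follows from the second step.
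\end{proof}

\begin{thm}[Optimality]\label{optimal}
For every $n\ge2$ and $\lambda_0\in(0,1)$ there is a closed periodic set $K$ with
\[
\lambda(K)\ge\lambda_0,\qquad\rho(K)^2\le C\,\lambda_0^p\,(1-\lambda_0)^{-1/n}.
\]
\end{thm}

\begin{proof}
\emph{First step: thin fibres.} Let $r:=\lambda_0^{1/(n-1)}$ and define
\begin{equation}\label{net}
P_i:=\{x:\dist(x_j,\Z)<r/2\text{ for all }j\ne i\},\qquad K:=\R^n\setminus(P_1\cup\dots\cup P_n).
\end{equation}
A function $W$ as in Lemma \ref{props}(b) has no jumps on a.e.\ line in $P_i$ parallel to $e_i$. Hence $\int_{P_i\cap Q}|\xi_i+\partial_iW|^2dx\ge r^{n-1}\xi_i^2$. Summing over $i$ we get $\lambda(K)\ge\lambda_0$.

The area of $\partial K$ in a cell is at most $Cr^{n-2}$. We use $W=-t\,(x_1-L\lfloor x_1/L\rfloor)\chi_K$ in \eqref{periodic} and let $L\to\infty$. This gives
\[
f_{hom}(te_1)\le n\,r^{n-1}t^2+Cr^{n-2}.
\]
On the other hand $f_{hom}(te_1)/t$ is nondecreasing for $t>0$ by convexity, so
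\begin{equation}\label{linear}
f_{hom}(te_1)\ge t\min\{t,\rho\}.
\end{equation}
With $t=r^{-1/2}$ we find $\min\{r^{-1/2},\rho\}\le Cr^{n-3/2}$. If $\lambda_0$ is smaller than a dimensional constant, it follows that $\rho^2\le Cr^{2n-3}=C\lambda_0^p$.

\emph{Second step: small inclusions.} Let $K:=[-r/2,r/2]^n+\Z^n$, now with any $r<1/2$. Choose $\zeta\in C^\infty_c((-r,r)^n)$ equal to $1$ near $[-r/2,r/2]^n$, with $0\le\zeta\le1$ and $|D\zeta|\le C/r$. Given $\xi$, set
\[
\tau_i:=\xi_i-\frac1{n-1}\,\Per\Big(\sum_j\partial_j\big(\zeta\,(\xi_ix_j-\xi_jx_i)\big)\Big).
\]
The field $\tau$ is smooth, periodic and divergence free. It vanishes on $K$, has mean $\xi$, and $\int_Q|\tau|^2dx\le(1+Cr^n)|\xi|^2$. For every $W$ as in Lemma \ref{props}(b) we thus have $\int_Q\tau\cdot(\xi+\nabla W)\,dx=|\xi|^2$. The Cauchy--Schwarz inequality gives $\lambda(K)\ge1-Cr^n$.

Testing \eqref{rho} with $w=x_1\chi_{[-r/2,r/2]^n}$ we get $\rho^2\le2n/r$. The choice $r=c(1-\lambda_0)^{1/n}$, with $c$ small, then gives $\lambda(K)\ge\lambda_0$ and $\rho^2\le C(1-\lambda_0)^{-1/n}$. This settles the values of $\lambda_0$ not covered by the first step.
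\end{proof}

\section{Supercritical regime: absence of damage}

Let $\F^\infty(u):=\int_\Omega|Du|^2dx$ for $u\in H^1(\Omega)$, and $\F^\infty:=+\infty$ elsewhere in $L^2(\Omega)$. In the first result the brittle set is allowed to depend on $\e$.

\begin{thm}\label{super}
Let $\F^\e$ be defined by \eqref{energy} with periodic Borel sets $K_\e$ and $\alpha_\e>0$. If
\[
\alpha_\e\,\rho(K_\e)^2/\e\to+\infty,
\]
and in particular if $\alpha_\e\lambda(K_\e)^p/\e\to+\infty$, then $\F^\e$ $\Gamma$-converges to $\F^\infty$.
\end{thm}

\begin{proof}
The second condition implies the first by Theorem \ref{main}. The bound from above holds because $\F^\e\le\F^\infty$.

For the bound from below, let $u^\e\to u$ in $L^2(\Omega)$. We may pass to a sequence along which the energies converge to a finite lower limit and $\nabla u^\e\rightharpoonup g$ weakly in $L^2$. Fix $\varphi\in C_c^\infty(\Omega)$ and apply \eqref{rho} to $y\mapsto(\varphi u^\e)(\e y)$. After a change of variables,
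\[
\Big|\int_\Omega(\varphi\nabla u^\e+u^\e D\varphi)\,dx\Big|^2\le\frac{\e}{\rho(K_\e)^2}\,\Hn(S_{u^\e})\int_\Omega|\nabla(\varphi u^\e)|^2dx.
\]
The last integral and $\alpha_\e\Hn(S_{u^\e})$ are bounded, so the right-hand side tends to $0$. Thus $\int_\Omega(\varphi g+uD\varphi)\,dx=0$ for every $\varphi$. This means that $u\in H^1(\Omega)$ and $Du=g$. We conclude by the weak lower semicontinuity of the $L^2$ norm.
\end{proof}

\begin{thm}\label{equiv}
For a fixed periodic Borel set $K$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $f_{hom}(\xi)>0$ for every $\xi\ne0$;
\item[(b)] $f_{hom}(\xi)=|\xi|^2$ in a neighbourhood of $0$;
\item[(c)] $\F^\e$ $\Gamma$-converges to $\F^\infty$ whenever $\alpha_\e\to0$ and $\alpha_\e/\e\to+\infty$.
\end{itemize}
They are satisfied if $\lambda(K)>0$.
\end{thm}

\begin{proof}
Theorem \ref{main} shows that (a) implies (b), and Theorem \ref{super} that (b) implies (c). Suppose that (a) fails, and let $\xi\in N\setminus\{0\}$. By Lemma \ref{props}(c) and Theorem \ref{above}, for each $k\in\mathbb N$ the function $\xi\cdot x$ can be approximated with vanishing energy when $\alpha_\e=k\e$. By a diagonal argument the same is true for $\alpha_\e=k_\e\e$, with some $k_\e\to+\infty$ such that $k_\e\e\to0$. So (c) fails. The last assertion follows from $f_{hom}\ge f_0$.
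\end{proof}

\begin{rem}\label{sharpscaling}
Condition \eqref{varying} is optimal. Let $\lambda_\e\to0$, and assume that $\alpha_\e$ and $\alpha_\e\lambda_\e^p/\e$ are bounded. Let $K_\e$ be the set \eqref{net} with $r^{n-1}=\lambda_\e$, so that $\lambda(K_\e)\ge\lambda_\e$. Choose a hyperplane $\{x_1=a\}$ meeting $\Omega$, put $h:=\max\{\lambda_\e,\e\}$, and define
\[
u^\e:=\chi_{\{x_1>a\}}\ \text{ in }\e K_\e,\qquad u^\e:=\Big(\frac{x_1-a}h\vee0\Big)\wedge1\ \text{ elsewhere}.
\]
Up to a factor depending on $\Omega$, the energy of $u^\e$ is at most $\lambda_\e/h+\alpha_\e(1+h\,r^{n-2}/\e)$. This is bounded, since $\lambda_\e r^{n-2}=\lambda_\e^p$. But $u^\e\to\chi_{\{x_1>a\}}\notin H^1(\Omega)$, so a macroscopic crack has finite cost.
\end{rem}

\section{Appendix}

For the separated inclusions of \cite{S1} there is a much shorter proof that $\rho>0$. It requires no regularity of the inclusions and gives the optimal dependence on $\delta$ in every dimension. As in \cite{S1}, we compare a function with the harmonic extension of its values around the inclusion.

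\begin{thm}\label{separated}
If $0<\delta<1/2$ and $K\subset\overline{Q_\delta}+\Z^n$, then $\rho(K)^2\ge c\,\delta$. Consequently, if $K_\e\subset\overline{Q_{\delta_\e}}+\Z^n$ and $\alpha_\e\delta_\e/\e\to+\infty$, then $\F^\e$ $\Gamma$-converges to $\F^\infty$.
\end{thm}

\begin{proof}
Let $w\in SBV^2(Q)$ with $S_w\subset\overline{Q_\delta}$. Choose $s\in(0,\delta/2)$ such that the trace of $w$ is in $H^1(\partial Q_s)$ and $\int_{\partial Q_s}|\nabla w|^2d\Hn\le C\delta^{-1}\int_Q|\nabla w|^2dx$. Its harmonic extension $\tilde w$ to $Q_s$ has Dirichlet integral at most $C\delta^{-1}\int_Q|\nabla w|^2dx$. The function $v:=(w-\tilde w)\chi_{Q_s}$ satisfies $J(v)=-D^sw(Q)$, so Lemma \ref{shadow} gives
\begin{equation}\label{onecell}
|D^sw(Q)|^2\le\frac C\delta\,\Hn(S_w\cap Q)\int_Q|\nabla w|^2dx.
\end{equation}
For $w\in X$ we take square roots and sum over the cells. By the Cauchy--Schwarz inequality, $|J(w)|^2\le C\delta^{-1}\El(w)\Su(w)$. The conclusions follow from \eqref{rho} and Theorem \ref{super}.
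\end{proof}

For $K=\overline{Q_\delta}+\Z^n$, the competitor $w=-tx_1\chi_{Q_\delta}$ gives $f_{hom}(te_1)\le2n\delta t^2+2n$. By \eqref{linear} with $t=\delta^{-1/2}$, we get $\rho^2\le C\delta$ for small $\delta$. So the order $\delta$ cannot be improved.

\begin{rem}
There are brittle sets with $\lambda=0$ and $\rho>0$. For $j\ge2$ let $h_j:=2^{-j}$, and tile the layer $\{h_j<x_n<2h_j\}$ with the cubes $h_j(z+Q)$, where $z\in\Z^n$ and $z_n=1$. In each of them place the inclusion $h_j(z+\overline{Q_{h_j}})$. Let $K$ be the union of all these inclusions and of their integer translates.

On a cube of side $h$ the constant in \eqref{onecell} becomes $Ch/\delta$, and here $h=\delta=h_j$. Summing over the cubes as above gives $\rho\ge c$.

Next, let $u$ be a continuous function of $x_n$ whose derivative is periodic, equals $1/(kh_j)$ in the layers $j=2,\dots,k+1$, and vanishes in the rest of the cell. Replace $u$ by its mean on each inclusion of these layers and of their translates. Then $W:=u-x_n$ is admissible in Lemma \ref{props}(b). The part of the $j$-th layer outside the inclusions has volume at most $2nh_j^2$ in a cell, so $f_0(e_n)\le2n/k$. Since $k$ is arbitrary, $\lambda=0$.
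\end{rem}

\end{document}
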